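\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cosine universality for analytic functions]{Cosine universality for derivatives of arbitrary analytic functions}
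\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry proposed that cosine is a universal attractor of differentiation, and Farmer and Rhoades conjectured a precise form of this for entire functions with only real roots. We prove an almost everywhere form of Cosine Universality with no hypothesis on the roots, singularities, symmetry, or regularity of growth of the function. If $f$ is real analytic and is not entire of exponential type, then at almost every point the rescaled derivatives $f^{(n)}$ are asymptotic to functions $e^{Bz}\cos(Cz+D)$, $(B,C)\neq(0,0)$, along an infinite set of $n$. This set has upper density $1$ if $f$ is not entire, and at least $1-1/\rho$ if $f$ is entire of order $\rho$. The latter bound is sharp. The result follows from a limit theorem that holds uniformly over all real power series whose $N$-th coefficient is within an exponential factor of the largest one. For such series we also prove that, away from a bounded number of points, all but a negligible number of the real roots of the first $N$ derivatives are simple and asymptotically perfectly spaced.
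\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Two classical mechanisms cause high derivatives to oscillate regularly. The first is repulsion: the critical points of a real-rooted polynomial are more evenly spaced than its roots, as is discussed in \cite{FR}. The second is the dominance of the nearest singularities, which underlies P\'olya's description of the roots of high derivatives of meromorphic functions \cite{Polya,BH}. For instance, if $f(x)=1/(1+x^2)$, then
\begin{equation*}
f^{(n)}\left(x+\frac zn\right)=(-1)^nn!\,\Im\frac{e^{z/(i-x)}+o(1)}{(x-i)^{n+1}},\qquad x,z\in\R,
\end{equation*}
and the main term is an exponential times a cosine. This function has no roots at all, yet its derivatives have the same local shape as one expects from repulsion.

We show in this paper that neither real roots nor tractable singularities are needed. At typical points, and for typical orders of differentiation, analyticity alone forces this shape.

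\subsection{Universal limits of differentiation beyond the Laguerre--P\'olya class}

The following principle is due to Berry \cite{Berry}, who supported it with asymptotic expansions for poles, branch points and saddle points. For entire functions with only real roots it is a conjecture of Farmer and Rhoades \cite{FR}; see also \cite{Farmer}. We state it informally, since finding the right hypotheses is part of the problem.

\begin{conjecture}[Cosine Universality]\label{conj:cos}
For a wide class of real analytic functions $f$, the derivative $f^{(n)}$, magnified near a real point, approaches a function of the form $e^{Bz}\cos(Cz+D)$ as $n\to\infty$. In particular, its real roots approach perfect spacing.
\end{conjecture}

Ki \cite{Ki} proved this for the Riemann $\Xi$-function, and Gunns and Hughes \cite{GH} for the extended Selberg class, in both cases from an explicit Fourier representation. Pemantle and Subramanian \cite{PS} treated the function whose roots form a Poisson process on $\R$. The closest work to ours is that of Campbell, O'Rourke and Renfrew \cite{COR}. Using finite free probability, they prove convergence at the origin for every even entire function of order less than $2$ whose roots are real and have a regularly varying counting function. They leave complex roots as a direction for further work. Beyond order $2$ differentiation creates non-real roots \cite{BE}, and they note that the usual reason to expect perfect spacing is then lost. For related results on polynomials, see \cite{KT,CJ}.

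For general functions the sequence of derivatives can be very wild. MacLane \cite{MacLane} constructed an entire function whose derivatives are dense among all entire functions, and Hou \cite{Hou} constructed one for which every disk contains a root of every sufficiently high derivative. A general theorem must allow exceptional points $x$ and exceptional orders $n$, as the examples in Section \ref{sec:examples} confirm. We prove that, with these allowances, Conjecture \ref{conj:cos} needs no structural hypothesis.

\subsection{Why cosine appears}

Suppose that $f^{(n)}$ is locally a superposition of exponentials. Two terms $e^{\lambda z}$ and $e^{\mu z}$ stay comparable along a long real interval only if $\Re\lambda=\Re\mu$. They stay comparable through many differentiations only if $|\lambda|=|\mu|$. Together these conditions give $\mu\in\{\lambda,\bar\lambda\}$. Any other competition between frequencies should create a corner in the graph of
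\[
(x,n)\longmapsto\log|f^{(n)}(x)|,
\]
and corners should be rare.

The proof follows this heuristic. We show that, after rescaling, this function lies below a Lipschitz function and equals it at most points. The step is modeled on Lipschitz truncation by maximal functions, as in \cite{AF}. Rademacher's theorem then gives a tangent plane almost everywhere. Finally we show that a tangent plane forces a cosine on the scale of single roots. This last step is a local, stable version of a theorem of Roe \cite{Roe}: a uniformly bounded two-sided sequence of real functions on $\R$ with $F_k'=F_{k+1}$ has $F_0(x)=a\cos(x+D)$.

Section \ref{sec:main} contains the statements, and Section \ref{sec:background} the background from function theory. The results for a single function are proved in Section \ref{sec:proofs1}, and the uniform limit theorems in Section \ref{sec:proofs2}. The local version of Roe's theorem is proved in Section \ref{sec:roe}. Examples are given in Section \ref{sec:examples}.

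\subsection{Notation}
Real analytic functions are real valued on the real line, and are identified with their holomorphic extensions near each point. We write $|E|$ for the Lebesgue measure of a set of reals and for the cardinality of a finite set. The upper density of $S\subset\N$ is $\limsup_{M\to\infty}|S\cap[0,M]|/M$. Roots are counted with multiplicity.

\section{Main results}\label{sec:main}

Section \ref{sec:single} concerns the derivatives of one fixed function. Section \ref{sec:uniform} contains the uniform limit theorems, which are the core of the paper. The limits in both are the following functions.

\begin{definition}
For $\lambda=B+iC\in\C\setminus\{0\}$ and $D\in\R$ with $\cos D\neq0$, the \emph{cosine profile} with frequency $\lambda$ and phase $D$ is
\[
\CC_{\lambda,D}(z)=e^{Bz}\,\frac{\cos(Cz+D)}{\cos D}.
\]
\end{definition}

The profile satisfies
\begin{equation}\label{eq:ode}
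y''-2By'+|\lambda|^2y=0,\qquad y(0)=1,
\end{equation}
and is never constant. If $C\ne0$, its roots are simple and form an arithmetic progression in $\R$. If $C=0$, it is $e^{Bz}$. This case has to be allowed, since the derivatives of a function such as $1/(1-x)$ do not oscillate.

\subsection{Results on the universality of analytic functions}\label{sec:single}

\begin{theorem}[Cosine Universality for analytic functions]\label{thm:density}
Let $f$ be real analytic on an open interval $J$, and not the restriction of an entire function of exponential type. Let $\rho\in[1,\infty]$ be the order of $f$ if $f$ is entire, and let $\rho=\infty$ otherwise. Then for almost every $x\in J$ there is an infinite set $S\subset\N$, of upper density at least $1-1/\rho$, such that
\begin{equation}\label{eq:density}
\lim_{n\to\infty,\ n\in S}\left(\frac{f^{(n)}(x+\kappa_nz)}{f^{(n)}(x)}-\CC_{\lambda_n,D_n}(z)\right)=0
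\end{equation}
locally uniformly in $\C$, for some positive $\kappa_n\to0$, some $\lambda_n$ of modulus $1$, and some phases $D_n$.
\end{theorem}

The conclusion can fail for functions of exponential type, and the constant $1-1/\rho$ is best possible for every $\rho>1$; see Section \ref{sec:examples}. The next theorem confirms, along a subsequence, Berry's prediction that the nearest singularity sets the frequency. The singularity may be of any kind, including a point of a natural boundary.

\begin{theorem}[The frequency]\label{thm:frequency}
Let $f$ be real analytic on an open interval $J$, and not the restriction of an entire function. For almost every $x\in J$, the Taylor series of $f$ at $x$ has, up to conjugation, exactly one singular point $\zeta$ on its circle of convergence, and there are a phase $D$ and integers $n_j\to\infty$ such that
\[
\lim_{j\to\infty}\frac{f^{(n_j)}(x+z/n_j)}{f^{(n_j)}(x)}=\CC_{\lambda,D}(z),\qquad\lambda=\frac1{\zeta-x},
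\]
locally uniformly in $\C$.
\end{theorem}

\begin{remark}
If $J=\R$, then $\zeta$ is not real. Thus every non-entire real analytic function on $\R$ has an oscillating cosine as a limit of its derivatives at almost every point. Subsequential limits of shifted Taylor coefficients at a fixed center, and their relation to singular points, were studied by Agmon \cite{Agmon} and by Breuer and Simon \cite{BS}. Theorem \ref{thm:frequency} is close in spirit to those works.
\end{remark}

\subsection{Uniform limit theorems of differentiation}\label{sec:uniform}

Our only hypothesis is that one Taylor coefficient is not too small.

\begin{assumption}\label{ass}
Let $N\in\N$ and $A\geq0$. A power series $f(z)=\sum_{k\ge0}a_kz^k$ with real coefficients satisfies Assumption \ref{ass} with parameters $(N,A)$ if $a_N\neq0$ and
\[
|a_k|\leq e^{AN}|a_N|\qquad\text{for all }k\geq0.
\]
\end{assumption}

\begin{theorem}[Cosine limit theorem]\label{thm:main}
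For every $A\geq0$ and $\eps>0$ there is $\Lambda\geq1$ such that the following holds for every $R\geq1$ and all $N\geq N_0(A,\eps,R)$. Let $f$ satisfy Assumption \ref{ass}, and choose $x\in(-1,1)$ and $n\in\{0,\dots,N\}$ independently and uniformly. With probability at least $1-\eps$, there are $\lambda$ and $D$ with $\Lambda^{-1}\leq|\lambda|\leq\Lambda$ and $|\cos D|\geq\Lambda^{-1}$ such that
\begin{equation}\label{eq:main}
\sup_{|z|\leq R}\left|\frac{f^{(n)}(x+z/N)}{f^{(n)}(x)}-\CC_{\lambda,D}(z)\right|\leq\frac1R.
\end{equation}
\end{theorem}

This describes $f^{(n)}$ near a typical point. The real roots could still be concentrated on the exceptional set, so a separate argument is needed to describe a typical root.

\begin{definition}
Let $\eps\in(0,1)$ and $k=\lceil1/\eps\rceil$. A real root $x$ of a function $g$ is \emph{$\eps$-perfectly spaced} if, for some $\Delta>0$, the roots of $g$ in the complex disk $|z-x|\leq(k+\frac12)\Delta$ are $2k+1$ simple real roots $x_{-k}<\dots<x_k$, and $|x_j-x-j\Delta|\leq\eps\Delta$ for all $j$.
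\end{definition}

\begin{theorem}[Perfect spacing of real roots]\label{thm:roots}
For every $A\geq0$ and $\eps\in(0,1)$ there is $Q\in\N$ such that the following holds for every $\ell\in(0,1)$ and all $N\geq N_0(A,\eps,\ell)$. For each $f$ satisfying Assumption \ref{ass} there is a set $X\subset\R$ of at most $Q$ points such that, among all the roots of $f,f',\dots,f^{(N)}$ in
\[
\{x\in[-1+\eps,1-\eps]:\ \dist(x,X)\geq\ell\},
\]
at most $\eps N^2$ are not $\eps$-perfectly spaced.
\end{theorem}

\begin{remark}
The total number of roots of $f,\dots,f^{(N)}$ in $[-1+\eps,1-\eps]$ is $O(N^2)$. By Rolle's theorem it has exactly this order whenever the number of roots of $f$ there has order $N$. Note that $Q$ does not depend on $\ell$.
\end{remark}

Recall that the \emph{central index} $\nu(r)$ of an entire function $\sum a_kz^k$ is the largest $k$ maximizing $|a_k|r^k$. For a transcendental function it tends to infinity with $r$; see \cite{Hayman}.

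\begin{corollary}
Theorems \ref{thm:main} and \ref{thm:roots} apply to:
\begin{enumerate}
\item $f(rz)$ with $N=\nu(r)$ and $r\to\infty$, for every real transcendental entire function $f$, of finite or infinite order;
\item every sequence of real polynomials of degree $N\to\infty$ whose roots lie in a fixed disk $|z|\leq T$.
\end{enumerate}
\end{corollary}

Indeed, Assumption \ref{ass} holds with $A=0$ in the first case and with $A=\log(1+T)$ in the second.

\subsection{A note on the exceptional sets}
Our theorems say nothing about a prescribed point or a prescribed order. They therefore do not contain the results of \cite{Ki,GH,COR}, which give convergence at the origin along all even orders. Section \ref{sec:examples} shows that both kinds of exception really occur in our generality. The proofs use compactness and give no rate of convergence.

\section{Background on the growth of analytic functions}\label{sec:background}

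For $x\in\R$ let $\Gamma(x)=\{z:\Im z>0,\ |\Re z-x|\leq\Im z\}$. We use the Hardy--Littlewood maximal theorem in the following form \cite[Chapter I]{Garnett}. If $V$ is positive and harmonic in the upper half-plane and $yV(iy)\to m<\infty$ as $y\to\infty$, then $V$ is the Poisson integral of a measure of mass $\pi m$, and
\begin{equation}\label{eq:HL}
\Big|\Big\{x\in\R:\ \sup_{\Gamma(x)}V>t\Big\}\Big|=O(m/t)
\end{equation}
with an absolute constant.

Parts (i) and (ii) of the next lemma are standard. Part (iii) is a maximal version of the estimates of Macintyre and Fuchs \cite{MF} for logarithmic derivatives.

\begin{lemma}\label{lem:growth}
Let $r,w\in(0,1]$ and $I=[-r,r]$. There is $c=c(r,w)$ with the following property. Let $M\geq1$, let $h$ be holomorphic with $|h|\leq e^M$ on $|z|\leq r+3w$, and suppose $\max_{|z|\leq r}|h|\geq e^{-M}$. Then:
\begin{enumerate}
\item[(i)] $h$ has at most $cM$ roots in $I$, and $\int_I\big|\log|h(x)|\big|\,dx\leq cM$;
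\item[(ii)] $\max_{I'}|h|\geq(|I'|/4)^{cM}$ for every closed interval $I'\subset I$;
\item[(iii)] for each $\tau>0$, all $x\in I$ outside a set of measure at most $c/\tau$ satisfy $h(x)\neq0$ and
\[
|h(x+z)|\leq e^{\tau M|z|}|h(x)|\qquad(z\in\C,\ |z|\leq w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $|z_0|\leq r$ with $|h(z_0)|\geq e^{-M}$. Let $P$ be the monic polynomial whose roots are those of $h$ in $|z|\leq r+2w$. The Blaschke factor of each such root, for the disk of radius $r+3w$, has modulus at $z_0$ bounded away from $1$. Hence $\deg P=O(M)$.

The function $v=\log|h/P|$ is harmonic in $|z|<r+2w$. It is at most $O(M)$ there, by the maximum principle on the larger disk, and $v(z_0)\geq-O(M)$. Harnack's inequality gives
\begin{equation}\label{eq:harnack}
|v|+|\nabla v|=O(M)\qquad\text{on }|z|\leq r+w.
\end{equation}
This proves (i). Part (ii) follows from \eqref{eq:harnack} and Chebyshev's bound $\max_{I'}|P|\geq(|I'|/4)^{\deg P}$.

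For (iii), let $\tilde P$ be obtained from $P$ by reflecting its roots into the closed lower half-plane. Then $|\tilde P|=|P|$ on $\R$. For $\Im z\geq0$, both $|P(z)|$ and $|P(\bar z)|$ are at most $|\tilde P(z)|$, and $|\tilde P(z)|$ is nondecreasing in $\Im z$. Therefore
\[
|P(x+z)|\leq\big|\tilde P\big(x+\Re z+i|z|\big)\big|\qquad(x\in\R,\ z\in\C).
\]
If $P(x)\neq0$ and $|\tilde P'/\tilde P|\leq T$ on $\Gamma(x)$, integration along a segment now gives
\begin{equation}\label{eq:Ptype}
|P(x+z)|\leq e^{\sqrt2\,T|z|}|P(x)|\qquad(z\in\C).
\end{equation}
This is trivial if $P$ is constant. Otherwise $i\tilde P'/\tilde P$ has positive real part in the upper half-plane. So $V=\log|1+i\tilde P'/(T\tilde P)|$ is positive and harmonic, $V>\frac12\log2$ wherever $|\tilde P'/\tilde P|>T$, and $yV(iy)\to(\deg P)/T$. By \eqref{eq:HL}, the bound \eqref{eq:Ptype} holds outside a set of measure $O(M/T)$.

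Take $T=\tau M/3$. Then \eqref{eq:harnack} and \eqref{eq:Ptype} prove (iii) when $\tau$ exceeds a constant. For smaller $\tau$ the claim is empty once $c$ is large enough.
\end{proof}

\section{Proofs of the theorems in Section \ref{sec:single}}\label{sec:proofs1}

Theorem \ref{thm:density} is deduced from Theorem \ref{thm:main}. Both Theorem \ref{thm:frequency} and Theorem \ref{thm:main} rest on the following lemma, which is proved in Section \ref{sec:roe}.

\begin{lemma}\label{lem:roe}
Let $B\in\R$, $q>0$, $L,R\geq1$ and $\eps\in(0,\frac12)$. Put
\[
C=\sqrt{\max(q^2-B^2,0)},\qquad\lambda=B+iC.
\]
There are $\delta,\sigma\in(0,1)$ and $K_0$ such that the following holds for all real $K\geq K_0$. Let $F_k$, for integers $|k|\leq K$, be holomorphic on $|z|\leq K$ and real on the real axis, with $F_k'=F_{k+1}$ and $F_0(0)=1$. Assume that
\begin{align}
|F_k(y)|&\leq q^ke^{By+\delta K}&&(y\in[-K,K],\ |k|\leq K),\label{eq:plane}\\
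|F_0(z)|&\leq e^{LK}&&(z\in\C,\ |z|\leq K).\label{eq:crude}
\end{align}
Then for all $y\in[-\sigma K,\sigma K]$, outside a proportion at most $3\eps$ of this interval, there is $D$ with $|\cos D|\geq\eps$ and
\[
\sup_{|z|\leq R}\left|\frac{F_0(y+z)}{F_0(y)}-\CC_{\lambda,D}(z)\right|\leq\frac1R.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:density}}

We cover as many orders $n$ as possible by long blocks to which Theorem \ref{thm:main} applies.

\begin{proof}[Proof of Theorem \ref{thm:density}]
It suffices to treat each interval $I=(x_0-r,x_0+r)$ in a countable cover of $J$. If $f$ is entire, we take $x_0=0$ and $r\in\N$. Otherwise we take $I\subset J$ with $r$ less than the radius of convergence at $x_0$. Call $\{n,\dots,n+N\}$ a \emph{block of length $N$} if $f^{(n)}(x_0+rz)$ satisfies Assumption \ref{ass} with parameters $(N,A)$. We claim that, for a suitable fixed $A$, the following holds.

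\smallskip
\emph{For all $K\geq1$ and $\eta>0$ there are $M\in\N$ and a nonempty disjoint union $T\subset[0,M]$ of blocks of length at least $K$, with $|T|\geq(1-1/\rho-\eta)M$.}
\smallskip

Suppose $f$ is not entire. The Taylor coefficients of $f(x_0+rz)$ are bounded, and the radius of convergence is finite. So for some $A$ the set $\{0,\dots,N\}$ is a block for infinitely many $N$, and the claim follows.

Suppose $f$ is entire, and take $A=0$. Put $c_n=|f^{(n)}(0)|r^n$, and let $\nu_n$ be the largest $N$ maximizing $c_{n+N}/N!$. If $\nu_n\geq1$, then $\{n,\dots,n+\nu_n\}$ is a block. Fix $M$ with $c_M\neq0$, and for $n\leq M$ let
\[
\mu_n=\max_{0\leq N\leq M-n}\frac{c_{n+N}}{N!}.
\]
This maximum is attained at some $N_n\leq\min(\nu_n,M-n)$, and $\mu_{n-1}\geq\mu_n/(N_n+1)$. If $s$ is the number of $n\in[1,M]$ with $\nu_n<K$, we obtain
\begin{equation}\label{eq:maxterm}
c_M=\mu_M\leq\mu_0\prod_{n=1}^M(N_n+1)\leq\mu_0K^sM^{M-s}.
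\end{equation}
Here $\mu_0$ is bounded independently of $M$. Since $f$ is not of exponential type, \eqref{eq:maxterm} shows that $\nu_n\geq K$ for some $n\geq1$. The formula for the order in terms of the coefficients reads
\[
\limsup_{M\to\infty}\frac{\log c_M}{M\log M}=1-\frac1\rho,
\]
so \eqref{eq:maxterm} also gives arbitrarily large $M$ with $s\leq(1/\rho+\eta)M$.

Take such an $M$ and run through the integers, starting at $1$. If $\nu_n<K$, skip $n$. Otherwise add the block $\{n,\dots,n+\nu_n\}$ to $T$ and continue after its end. Stop as soon as the integers treated form an interval $[1,M']$ with $M'\geq M$. At most $s$ integers were skipped, so the claim holds with $M'$ in place of $M$.

Now call $(x,n)$ \emph{$j$-good} if the difference in \eqref{eq:density} has modulus at most $1/j$ on $|z|\leq j$, for some $\kappa_n\leq1/j$, $|\lambda_n|=1$ and $D_n$. Note that $\CC_{\lambda,D}(z/|\lambda|)=\CC_{\lambda/|\lambda|,D}(z)$. Hence Theorem \ref{thm:main}, with $\eps=4^{-j}$ and $R=j\Lambda$, gives $K_j$ with the following property: for every block $\mathcal B$ of length at least $K_j$, all but a proportion $4^{-j}$ of $I\times\mathcal B$ is $j$-good.

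Set $M_0=0$ and choose $M_j,T_j$ inductively from the claim, with $\eta=1/j$ and $K=\max(K_j,\,j(M_{j-1}+1))$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $x\in I$ and all large $j$, the pair $(x,n)$ is $j$-good for all but $2^{-j}|T_j|$ of the $n\in T_j$. The set
\[
S=\bigcup_j\{n\in T_j:\ n>M_{j-1},\ (x,n)\text{ is $j$-good}\}
\]
then contains $(1-o(1))|T_j|$ elements of $T_j$, and has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frequency}}

Here the bound \eqref{eq:plane} comes from Cauchy's estimates.

\begin{proof}[Proof of Theorem \ref{thm:frequency}]
The radius of convergence $d(x)$ is finite, positive and $1$-Lipschitz on $J$, so it is differentiable almost everywhere. Let $x$ be a point of differentiability, and let $\zeta$ be a singular point on its circle of convergence. For $x'$ near $x$ we have $d(x')\leq|x'-\zeta|$, with equality at $x$. Hence $d'(x)=(x-\Re\zeta)/d(x)$, which determines $\zeta$ up to conjugation. Taking $\Im\zeta\leq0$, we get a measurable function $\lambda(x)=1/(\zeta-x)$ with
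\[
\Re\lambda(x)=-\frac{d'(x)}{d(x)},\qquad|\lambda(x)|=\frac1{d(x)},\qquad\Im\lambda(x)\geq0.
\]

For $R\in\N$, let $E_R$ be the set of $x$ for which there exist $n\geq R$ and $D$ with $|\cos D|\geq1/10$ such that
\[
\sup_{|z|\leq R}\left|\frac{f^{(n)}(x+z/n)}{f^{(n)}(x)}-\CC_{\lambda(x),D}(z)\right|\leq\frac2R.
\]
It suffices to show that each $E_R$ has full measure, since we may then let $R\to\infty$ along a subsequence on which the phases converge.

Let $x_0$ be a point where $d$ is differentiable and $\lambda$ is approximately continuous. Almost every point is of this kind. Put $B=\Re\lambda(x_0)$, $q=1/d(x_0)$, $L=1+4q$ and $\eps=1/10$, and take $\delta,\sigma$ from Lemma \ref{lem:roe}. Let $N\to\infty$ along a sequence with $|f^{(N)}(x_0)|=N!\,q^Ne^{o(N)}$. For small fixed $s>0$ put $K=sN$ and
\[
F_k(z)=\frac{N^{-k}f^{(N+k)}(x_0+z/N)}{f^{(N)}(x_0)}.
\]
Cauchy's estimates and compactness give $|f^{(n)}(x)|\leq n!\,d(x)^{-n}e^{o(n)}$, uniformly for real $x$ near $x_0$. For $|k|,|y|\leq K$ we have
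\[
\frac{(N+k)!}{N!\,N^k}\leq e^{2s^2N},\qquad
q^{-N}d(x_0+y/N)^{-N-k}\leq q^ke^{By+\theta(s)sN},
\]
where $\theta(s)\to0$ as $s\to0$, by the differentiability of $\log d$ at $x_0$. So \eqref{eq:plane} holds if $s$ is small and $N$ is large in terms of $s$. Cauchy's estimate on circles of radius $d(x_0)-2s$ gives $|F_0(z)|\leq(1-2sq)^{-N}e^{o(N)}$ for $|z|\leq K$, which implies \eqref{eq:crude}.

By Lemma \ref{lem:roe}, a proportion at least $7/10$ of the points of $[x_0-\sigma s,x_0+\sigma s]$ satisfy the condition defining $E_R$, with $\lambda(x_0)$ and $1/R$ in place of $\lambda(x)$ and $2/R$. This holds for all small $s$. By approximate continuity, $E_R$ has lower Lebesgue density at least $7/10$ at $x_0$. The Lebesgue density theorem now shows that $J\setminus E_R$ is null.
\end{proof}

\section{Proofs of the theorems in Section \ref{sec:uniform}}\label{sec:proofs2}

Fix $A\geq0$ and $\eps\in(0,\frac12)$; it is enough to prove both theorems for such $\eps$. Put $r=1-\eps$, $w=\eps/4$ and $I=[-r,r]$. In this section implied constants depend only on $A$ and $\eps$, unless indicated. Normalize $f$ so that $|a_k|\leq1$ for all $k$ and $|a_N|=e^{-AN}$, and write
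\[
f_n=N^{-n}f^{(n)},\qquad\text{so that}\qquad f_n'=Nf_{n+1}.
\]
Comparison with $1/(1-z)$ gives
\begin{equation}\label{eq:upper}
|f_n(z)|\leq n!\,N^{-n}w^{-n-1}\leq e^{O(N)}\qquad(|z|\leq r+3w,\ 0\leq n\leq N+1).
\end{equation}
For $n\leq N$, the coefficient of $z^{N-n}$ in $f_n$ has modulus at least $|a_N|N!/N^N\geq e^{-(A+1)N}$. So $\max_{|z|\leq r}|f_n|\geq r^Ne^{-(A+1)N}$. Thus Lemma \ref{lem:growth} applies to each of $f_0,\dots,f_N$, with $M$ a constant multiple of $N$.

\subsection{A Lipschitz majorant}

\begin{proposition}\label{prop:lipschitz}
There are $\tau,L_1\geq1$, depending only on $A$ and $\eps$, a set $G\subset I\times\{0,\dots,N\}$ of probability at least $1-2\eps$, and a function $U_N$ on $I\times[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] If $(x,n)\in G$, then $f_n(x)\neq0$ and
\begin{equation}\label{eq:cone}
|f_{n'}(x+z)|\leq e^{\tau(|n'-n|+N|z|)}|f_n(x)|\qquad(0\leq n'\leq N,\ |z|\leq w/2).
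\end{equation}
\item[(ii)] $U_N=O(1)$, and $U_N$ is $L_1$-Lipschitz for the $\ell^1$ norm.
\item[(iii)] $N^{-1}\log|f_n(x)|\leq U_N(x,n/N)$ for all $x\in I$ and $0\leq n\leq N$, with equality on $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:growth}(iii), for each $n\leq N$ and $\tau>0$, all $x\in I$ outside a set of measure $O(1/\tau)$ satisfy $f_n(x)\neq0$ and
\begin{equation}\label{eq:space}
|f_n(x+z)|\leq e^{\tau N|z|}|f_n(x)|\qquad(|z|\leq w).
\end{equation}
At such points $|f_{n+1}(x)|\leq\tau|f_n(x)|$. As $\tau$ is arbitrary, $\int_I\log^+|f_{n+1}/f_n|\,dx=O(1)$. On the other hand, Lemma \ref{lem:growth}(i) gives
\[
\sum_{n=0}^{N-1}\int_I\log\left|\frac{f_{n+1}}{f_n}\right|dx=\int_I\log|f_N|\,dx-\int_I\log|f_0|\,dx=O(N).
\]
The negative parts are therefore controlled too:
\[
\int_I\ \sum_{n=0}^{N-1}\left|\log\left|\frac{f_{n+1}(x)}{f_n(x)}\right|\right|dx=O(N).
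\]
Apply the weak $(1,1)$ maximal inequality for sequences in the variable $n$, and integrate in $x$. It shows that, outside a set of pairs $(x,n)$ of probability $O(1/\tau)$,
\begin{equation}\label{eq:time}
|f_{n-k}(x)|\leq e^{\tau k}|f_n(x)|\qquad(0\leq k\leq n).
\end{equation}
Let $G$ be the set of pairs with $x\in I$ and $f_n(x)\ne0$ that satisfy \eqref{eq:space} and \eqref{eq:time}. Fix $\tau\geq2/w$ so large that $G$ has probability at least $1-2\eps$.

Let $(x,n)\in G$ and $|z|\leq w/2$. For $n'=n+k$ with $1\leq k\leq N$, Cauchy's estimate on a circle of radius $k/(\tau N)\leq w/2$ gives
\[
|f_{n+k}(x+z)|\leq k!\,(e\tau/k)^ke^{\tau N|z|}|f_n(x)|\leq e^{\tau k+\tau N|z|}|f_n(x)|.
\]
For $n'=n-k$ we use induction on $k$. From $f_{n-k}'=Nf_{n-k+1}$ and \eqref{eq:time},
\[
\frac{|f_{n-k}(x+z)|}{|f_n(x)|}\leq e^{\tau k}+e^{\tau(k-1)}\,\frac{e^{\tau N|z|}-1}{\tau}\leq e^{\tau k+\tau N|z|}.
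\]
This proves (i).

Identify $(x,n)$ with $p=(x,n/N)$, and put $u(p)=N^{-1}\log|f_n(x)|$. Then $u\leq O(1)$ by \eqref{eq:upper}. On $G$ we also have $u\geq-O(1)$, by \eqref{eq:cone} and Lemma \ref{lem:growth}(ii). These two bounds handle pairs of points with $|x'-x|>w/2$, and \eqref{eq:cone} handles the others. So there is $L_1=O(1)$ such that
\[
u(p')\leq u(p)+L_1\|p'-p\|_1
\]
for all $p\in G$ and all $p'$ in the domain of $u$. The function
\[
U_N(p')=\inf_{p\in G}\big(u(p)+L_1\|p'-p\|_1\big)
\]
satisfies (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Lambda=\max(e^{L_1},1/\eps)$. We show that the probability of failure is at most $13\eps$ for large $N$, which suffices after renaming $\eps$. Suppose instead that, for some $R$, it exceeds $13\eps$ for a sequence of functions with $N\to\infty$. By the Arzel\`a--Ascoli theorem we may assume that $U_N$ converges uniformly to an $L_1$-Lipschitz function $U$.

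By Rademacher's theorem, $U$ is differentiable at almost every interior point $p_0$ of $I\times[0,1]$. Write $\nabla U(p_0)=(B,\log q)$, and let $\Pi$ be the affine function tangent to $U$ at $p_0$. Take $\lambda,\delta,\sigma$ from Lemma \ref{lem:roe}, with $L=\tau$. Then $|\lambda|=\max(q,|B|)\in[\Lambda^{-1},\Lambda]$. Let $\mathcal S(p_0,s)$ be the closed square with center $p_0$ and side $2s$. For all small $s\leq w/2$,
\[
\mathcal S(p_0,2s)\subset I\times[0,1]\qquad\text{and}\qquad|U-\Pi|\leq\delta s/4\ \text{ on }\mathcal S(p_0,2s).
\]
By Vitali's covering theorem, finitely many disjoint squares $\mathcal S(p_0,s)$ of this kind cover all but a proportion $\eps$ of $I\times[0,1]$.

Fix one of these squares. For large $N$ we have $|U_N-\Pi|\leq\delta s/2$ on $\mathcal S(p_0,2s)$. Let $(x,n)\in G$ with $(x,n/N)\in\mathcal S(p_0,s)$, and set
\[
K=sN,\qquad F_k(z)=\frac{f_{n+k}(x+z/N)}{f_n(x)}\quad(|k|\leq K).
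\]
Then $F_k'=F_{k+1}$, and \eqref{eq:crude} follows from \eqref{eq:cone}. By Proposition \ref{prop:lipschitz}(iii), for real $|y|\leq K$,
\[
\log|F_k(y)|\leq N\,U_N\Big(x+\frac yN,\frac{n+k}N\Big)-N\,U_N\Big(x,\frac nN\Big)\leq By+k\log q+\delta K.
\]
This is \eqref{eq:plane}. By Lemma \ref{lem:roe}, for this $n$ the conclusion of the theorem fails on a proportion at most $3\eps$ of $[x-\sigma s,x+\sigma s]$.

For fixed $n$, a maximal $\sigma s$-separated set of such points $x$ has at most $3/\sigma$ elements, and its intervals cover all the others. So the points of $G$ in this row of the square at which the conclusion fails have measure at most $(3/\sigma)(3\eps)(2\sigma s)=9\eps\cdot2s$.

Adding the contributions of the complement of $G$, of the uncovered region and of the squares, we find that the probability of failure is at most $2\eps+\eps+9\eps+o(1)$. This is a contradiction.
\end{proof}

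\subsection{Proof of Theorem \ref{thm:roots}}

A very short gap between real roots makes the next derivative much larger nearby. By \eqref{eq:upper} this cannot happen often, unless the function starts out extremely small. So most gaps are long enough to be seen by Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Let $\gamma\in(0,\frac12)$ be a small constant, to be chosen in terms of $A$ and $\eps$. Put $k=\lceil\gamma N\rceil$ and $b=\lceil\gamma^2N\rceil$. Divide $\{0,\dots,N\}$ into $O(1/\gamma)$ runs of $k$ consecutive integers, the last possibly shorter.

\smallskip
\emph{Step 1: tracking roots.} Let $Z_n$ be the number of roots of $f_n$ in $I$. Then $Z_n=O(N)$ by Lemma \ref{lem:growth}(i), and $Z_n+n$ is nondecreasing by Rolle's theorem. Consider a run starting at $n_0$. Let $Z=Z_{n_0}$, and let $x_{0,1}\leq\dots\leq x_{0,Z}$ be the roots of $f_{n_0}$ in $I$. Inductively, let $x_{l+1,i}$ be a point where $|f_{n_0+l}|$ is largest on $[x_{l,i},x_{l,i+1}]$.

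For $n_0+l$ in the run, the points $x_{l,i}$ with $1\leq i\leq Z-l$ are roots of $f_{n_0+l}$, and none is listed more often than its multiplicity. Call them \emph{tracked}. The number of untracked roots of $f_n$ in $I$ is at most $(Z_n+n)-(Z_{n_0}+n_0)$. Summing over all runs, there are $O(kN)=O(\gamma N^2)$ untracked roots.

For $1\leq i\leq Z-l-1$, call $[x_{l,i},x_{l,i+1}]$ the \emph{gap} $(l,i)$. Let $g_{l,i}$ be its length, and let $H_{l,i}$ be the maximum of $|f_{n_0+l}|$ on it. Integrating $f_n'=Nf_{n+1}$ from the maximum point to either endpoint gives
\begin{equation}\label{eq:rolle}
H_{l,i}\leq Ng_{l,i}H_{l+1,i},\qquad H_{l,i}\leq Ng_{l,i}H_{l+1,i-1},
\end{equation}
whenever the gap on the right exists. In all cases $H_{l,i}\leq Ng_{l,i}e^{O(N)}$, by \eqref{eq:upper}.

\smallskip
\emph{Step 2: few short gaps descend from a high gap.} By Lemma \ref{lem:growth}(ii), there is $\Theta=\Theta(A,\eps,\ell)\geq1$ such that $\max|f_{n_0}|\geq e^{-\Theta N}$ on every closed subinterval of $I$ of length $\ell$. Call an index $j$ \emph{high} if $H_{0,j}\geq e^{-\Theta N}$. The \emph{descendants} of $j$ are the gaps $(l,i)$ with $i\leq j\leq i+l$. We claim that, for $\delta\in(0,1)$, a high index has
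\begin{equation}\label{eq:short}
O\left(\frac{\Theta N^2}{\log(1/\delta)}\right)
\end{equation}
descendants of length less than $\delta/N$.

For $a=0,\dots,k$, follow the path of gaps $(l,\,j-\lfloor al/k\rfloor)$, $l=0,1,\dots$, for as long as these gaps exist. Along a path $i$ is nonincreasing and $i+l$ is nondecreasing, so a path that leaves the range of indices never returns. Hence every descendant lies on one of these paths. Iterating \eqref{eq:rolle} along a path gives $e^{-\Theta N}\leq e^{O(N)}\prod(Ng_{l,i})$, and therefore
\begin{equation}\label{eq:path}
\sum_{\text{path}}\log^+\frac1{Ng_{l,i}}\leq O(\Theta N)+\sum_{\text{path}}\log(1+Ng_{l,i}).
\end{equation}
A gap in row $l\geq1$ lies on at most $2k/l$ paths, and the gaps in a row have total length at most $2$. By concavity, the average over the $k+1$ paths of the last sum in \eqref{eq:path} is at most
\[
\log(1+2N)+\sum_{l=1}^k\log\Big(1+\frac{4N}l\Big)=O(N).
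\]
Summing \eqref{eq:path} over the paths proves \eqref{eq:short}.

\smallskip
\emph{Step 3: the set $X$.} Let $X$ consist of the points $x_{0,j}$ with $j$ divisible by $b$, taken over all runs. Then $|X|=O(\gamma^{-3})$. In each run, divide the indices $j$ into groups of $b$ consecutive integers. In each group that contains high indices, \emph{select} the first and the last of them. In total $O(\gamma^{-3})$ indices are selected.

Consider a gap $(l,i)$ with $l\geq b$. If $[i,i+l]$ contains a high index, then it contains a selected one, because it is longer than a group. If it contains no high index, then $[x_{0,i},x_{0,i+l+1}]$ has length less than $\ell$. This interval contains both $x_{l,i}$ and a point of $X$, so $\dist(x_{l,i},X)<\ell$.

By \eqref{eq:short}, we can fix $\delta=\delta(A,\eps,\gamma,\ell)\in(0,1)$ so that the selected indices have in total at most $\gamma N^2$ descendants shorter than $\delta/N$. There are $O(bN/\gamma)=O(\gamma N^2)$ tracked roots with $l<b$, and at most $N+1$ that are last in their row. Thus all but $O(\gamma N^2)$ of the roots in $I$ at distance at least $\ell$ from $X$ are tracked roots $x_{l,i}$ with $g_{l,i}\geq\delta/N$.

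\smallskip
\emph{Step 4: conclusion.} For these roots, the intervals $[x_{l,i},x_{l,i}+\delta/N)$ are disjoint within each row. Apply Theorem \ref{thm:main} with $\gamma\delta$ in place of $\eps$. This gives a constant $\Lambda$ such that, for any fixed $R$ and large $N$, all but $O(\gamma N^2)$ of the intervals contain a point $x$ where \eqref{eq:main} holds. The function $f^{(n)}(x+z/N)/f^{(n)}(x)$ then has a root in $[-1,0]$ corresponding to $x_{l,i}$.

If $R$ is large in terms of $\Lambda$ and $\eps$, this root is $\eps$-perfectly spaced. Otherwise, take counterexamples with $R\to\infty$. Since the admissible parameters $(\lambda,D)$ form a compact set, a subsequence converges locally uniformly to a profile $\CC_{\lambda,D}$ with a root in $[-1,0]$. Then $C\neq0$, so the roots of the limit are simple and form an arithmetic progression. By Hurwitz's theorem, on each compact set the approximating functions eventually have one simple root near each of these and no others. Those roots are real, by symmetry under conjugation. This contradicts the choice of the counterexamples.

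We have discarded $O(\gamma N^2)$ roots, with a constant depending only on $A$ and $\eps$. Choosing $\gamma$ small enough completes the proof, with $Q=O(\gamma^{-3})$.
\end{proof}

\section{Proof of Lemma \ref{lem:roe} and local Fourier analysis}\label{sec:roe}

As in Roe's argument, the bounds on derivatives exclude frequencies of modulus greater than $q$, and the bounds on antiderivatives exclude those of modulus less than $q$. To overcome the factor $e^{\delta K}$ we localize with Ehrenpreis's cutoff functions; see \cite[Sections 1.4 and 8.4]{Hormander}. What remains is a cosine with an amplitude of small exponential type, and Lemma \ref{lem:growth} shows that this amplitude is almost constant near most points.

\begin{proof}[Proof of Lemma \ref{lem:roe}]
Let $\alpha>0$ be small in terms of $B,q,L,R,\eps$, and let $K$ be large in terms of these and $\alpha$. Implied constants may depend on $B,q,L,R$, but not on $\alpha$ or $K$. Put
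\[
\delta=\alpha^3,\qquad\beta=2\sqrt{\alpha(q+\alpha)},\qquad\sigma=\frac\delta\beta\leq\frac{\alpha^2}2,\qquad m=\Big\lfloor\frac{\alpha K}8\Big\rfloor.
\]

\emph{Step 1: localizing the spectrum.} Take a smooth probability density supported in $[-K/4m,K/4m]$ whose derivative has $L^1$ norm at most $8m/K\leq\alpha$. Convolve the indicator of $[-3K/4,3K/4]$ with $m$ copies of it. The resulting function $\chi$ is supported in $[-K,K]$, equals $1$ on $[-K/2,K/2]$, and satisfies $|\chi^{(j)}|\leq\alpha^j$ for $0\leq j\leq m$.

Let $\psi(y)=\chi(y)e^{-By}F_0(y)$. For real $\xi$ write $\omega=B+i\xi$, so that
\[
\hat\psi(\xi)=\int\chi(y)F_0(y)e^{-\omega y}\,dy,\qquad|\hat\psi(\xi)|\leq2Ke^{\delta K}.
\]
Integrating by parts $m$ times, in each of the two directions, gives
\[
\hat\psi(\xi)=\int F_{-m}\,e^{-\omega y}\Big(\omega-\frac d{dy}\Big)^m\chi\,dy,\qquad
\omega^m\hat\psi(\xi)=\int(\chi F_0)^{(m)}e^{-\omega y}\,dy.
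\]
By \eqref{eq:plane} and the binomial theorem,
\begin{equation}\label{eq:fourier}
|\hat\psi(\xi)|\leq2Ke^{\delta K}\min\left(\frac{|\omega|+\alpha}q,\ \frac{q+\alpha}{|\omega|}\right)^m.
\end{equation}

Let $\Sigma=\{\xi:\big||\xi|-C\big|\leq\beta\}$. If $\big||\omega|-q\big|\leq2\alpha$, then $|\xi^2-C^2|\leq\beta^2$, and so $\xi\in\Sigma$. Outside $\Sigma$ the minimum in \eqref{eq:fourier} is therefore at most $1-\alpha/(q+2)$. Use this bound for $m-2$ of the factors, and the bound $\min(1,(q+1)/|\xi|)$ for the other two. With $c_0=1/(10(q+2))$ we get
\begin{equation}\label{eq:tail}
\int_{\R\setminus\Sigma}|\hat\psi(\xi)|\,d\xi\leq e^{-c_0\alpha^2K}.
\end{equation}

\emph{Step 2: the amplitude.} If $C>0$, we may assume $\beta<C$, and we put
\[
g(z)=\frac1\pi\int_{-\beta}^\beta\hat\psi(C+\eta)e^{i\eta z}\,d\eta.
\]
If $C=0$, we define $g$ to be half of this expression; it is then real on $\R$. In both cases $g$ is entire and
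\begin{equation}\label{eq:gbound}
|g(z)|\leq Ke^{\delta K+\beta|z|}.
\end{equation}
Define $E$ by
\begin{equation}\label{eq:decomp}
e^{-Bz}F_0(z)=\tfrac12\Big(g(z)e^{iCz}+\overline{g(\bar z)}\,e^{-iCz}\Big)+E(z).
\end{equation}
Since $\psi$ is real, Fourier inversion and \eqref{eq:tail} give $|E|\leq e^{-c_0\alpha^2K}$ on $[-K/2,K/2]$. In particular $|g(0)|\geq1/2$. By \eqref{eq:crude} and \eqref{eq:gbound}, $|E|\leq e^{O(K)}$ on the disk $|z|\leq K/2$.

Apply the two-constants theorem in the upper and lower halves of this disk. From a point with $|\Re z|\leq K/4$ and $|\Im z|\leq R$, the semicircle has harmonic measure $O(1/K)$. Hence
\begin{equation}\label{eq:Ebound}
E(z)=O\big(e^{-c_0\alpha^2K}\big)\qquad(|\Re z|\leq K/4,\ |\Im z|\leq R).
\end{equation}

\emph{Step 3: the amplitude is locally almost constant.} By \eqref{eq:gbound} and the choice of $\sigma$, the function $h(z)=g(\sigma Kz)$ satisfies the hypotheses of Lemma \ref{lem:growth} with $r=w=1$ and $M=6\delta K$. Use part (i) with Markov's inequality, and part (iii) with $\tau=1/(6\sqrt\beta)$. They show that all $y\in[-\sigma K,\sigma K]$, outside a proportion $O(\sqrt\alpha+\sqrt\beta)$, satisfy
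\[
|g(y)|\geq e^{-\alpha^{5/2}K}\qquad\text{and}\qquad|g(y+z)|\leq e^{\sqrt\beta|z|}|g(y)|\quad(|z|\leq\sigma K).
\]
Call such $y$ \emph{typical}. For typical $y$, the Schwarz lemma gives
\begin{equation}\label{eq:slow}
\left|\frac{g(y+z)}{g(y)}-1\right|\leq4\sqrt\beta\,|z|\qquad(|z|\leq\beta^{-1/2}).
\end{equation}
Put $D(y)=Cy+\arg g(y)$. We may assume $\alpha^{5/2}\leq c_0\alpha^2/2$. Then \eqref{eq:decomp}, \eqref{eq:Ebound} and \eqref{eq:slow} give
\[
e^{-B(y+z)}F_0(y+z)=|g(y)|\Big(\cos\big(Cz+D(y)\big)+O\big(\sqrt\beta\big)\Big)\qquad(|z|\leq R).
\]
If $|\cos D(y)|\geq\eps$, divide this formula by its value at $z=0$. For small $\alpha$ this yields the estimate in the lemma.

\smallskip
\emph{Step 4: the phase.} If $C=0$, then $g(y)$ is real and $|\cos D(y)|=1$ at every typical point. If $C>0$, cover $[-\sigma K,\sigma K]$ by consecutive intervals of length $\pi/C$. On an interval containing a typical point $y_1$, \eqref{eq:slow} gives
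\[
D(y)=D(y_1)+C(y-y_1)+O\big(\sqrt\beta\big)\pmod{2\pi}.
\]
So $|\cos D(y)|<\eps$ on a proportion at most $2\eps$ of that interval. Together with the atypical points, this excludes a proportion at most $3\eps$ of $[-\sigma K,\sigma K]$, when $\alpha$ is small and $K$ is large.
\end{proof}

\section{Examples}\label{sec:examples}

These examples show that the exceptions in our theorems are needed. We use one consequence of \eqref{eq:ode}: if $|\lambda|=1$, then
\begin{equation}\label{eq:nonconstant}
|\CC_{\lambda,D}''(0)|+2|\CC_{\lambda,D}'(0)|\geq1.
\end{equation}

\emph{Exceptional points.} Let $f(x)=1/(1+x^4)$. If $f^{(n)}(0)\neq0$, then $4$ divides $n$, and $f^{(n+1)}(0)=f^{(n+2)}(0)=0$. By \eqref{eq:nonconstant}, the limit \eqref{eq:density} fails at $x=0$ along every infinite set. The polynomial $x^N$ shows that the set $X$ in Theorem \ref{thm:roots} cannot be omitted.

\emph{Exceptional orders.} Let $f(x)=\sum_{j\geq1}e^{-4^j}\cos(4^jx)$, and let $n_j$ be the integer nearest to $3\cdot4^j/\log4$. In $f^{(n_j)}$, the amplitudes of the terms $j$ and $j+1$ are within a factor $2$ of each other, and all other terms are exponentially smaller. Near every real point, $f^{(n_j)}$ therefore looks like a sum of two cosines whose frequencies differ by a factor $4$.

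\emph{Exponential type.} The function $h(z)=\frac12(\cos z+\cosh z)=\sum_kz^{4k}/(4k)!$ has only four distinct derivatives, and none of them satisfies a second order linear equation with constant coefficients. The conclusion of Theorem \ref{thm:density} fails for $h$ at every point.

\emph{Sharpness of the density.} Let $1<\rho<\infty$. Choose increasing multiples $M_j$ of $4$ with $M_{j+1}/M_j\to\infty$, put $b_j=M_j^{(1-1/\rho)M_j}$, and define
\[
f(z)=\sum_{j\geq1}b_j\sum_{\substack{M_j\leq k<M_{j+1}\\4\mid k}}\frac{z^k}{k!}.
\]
This function is entire of order $\rho$. Fix $\eta\in(0,1/\rho)$, and suppose $M_j\leq n\leq(1/\rho-\eta)M_{j+1}$. Every $k\geq M_{j+1}$ then satisfies $k-n\geq(1-1/\rho+\eta)k$, so
\[
|f^{(n)}(z)-b_jh^{(n)}(z)|\leq\sum_{k\geq M_{j+1}}\frac{k^{(1-1/\rho)k}|z|^{k-n}}{(k-n)!}\longrightarrow0
\]
locally uniformly as $j\to\infty$. Let $x$ avoid the countably many roots of $h,h',h'',h'''$. Along these $n$ we have $f^{(n)}(x+\kappa_nz)/f^{(n)}(x)\to1$ whenever $\kappa_n\to0$. By \eqref{eq:nonconstant}, a set $S$ satisfying \eqref{eq:density} contains only finitely many of them. Since $\eta$ is arbitrary, $S$ has upper density at most $1-1/\rho$, and lower density $0$. Thus the constant in Theorem \ref{thm:density} cannot be increased, and upper density cannot be replaced by lower density.

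\end{document}
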